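\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\bO}{\overline{\mathcal O}}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Hypoellipticity and Exponential Mixing of a Spatially Inhomogeneous SPDE Epidemic Model Driven by One Space-Independent Brownian Motion}
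\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the long-run behavior of a reaction-diffusion SIR model whose coefficients vary in space while its noise does not. On any smooth bounded domain, in any dimension, there is an open and dense set of infection rates for which one scalar Brownian motion, of arbitrarily small intensity, makes the endemic regime unique. Above the threshold, every solution carrying infection converges in law, exponentially fast, to the same stationary distribution. Under this distribution the values of the solution at any finite set of locations have a joint density. There is no restriction on the diffusion rates or on the size of the coefficients. The main step is a H\"ormander-type theorem in which the inhomogeneity of the infection rate carries the randomness to all spatial modes.
\end{abstract}

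\section{Introduction}

This paper asks what becomes of a spatially distributed epidemic after it has taken hold in a random environment. Permanence criteria say that the infection survives. They do not say whether it settles into a statistical equilibrium, or whether that equilibrium depends on how the outbreak began. We answer these questions for the most degenerate kind of environmental noise, a scalar Brownian motion that is the same at every location.

Compartment models go back to Kermack and McKendrick \cite{KM}. For many of their stochastic versions without space, the theory is essentially complete. A Lyapunov exponent separates extinction from permanence, and in the permanent case the law of the solution converges to a unique invariant measure; see \cite{DNDY,DN}, and \cite{HN} for ecological systems. Spatial inhomogeneity leads instead to reaction-diffusion systems, as in \cite{Allen}. Their threshold is a principal eigenvalue, but the dynamics above it are much less understood even without noise. See \cite{LSZZ} for time-periodic solutions of the related SIS system.

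Nguyen, Nguyen and Yin \cite{NNY} combined the two effects in a system of stochastic partial differential equations (SPDEs). With space-independent noise their model reads
\begin{equation}\label{eq}
\begin{cases}
dS=\Big[k_1\Delta S+\Lambda(x)-\mu_1(x)S-\dfrac{\alpha(x)SI}{S+I}\Big]dt+\sigma_1S\,dB_1(t)&\text{in }\R^+\times\cO,\\[2ex]
dI=\Big[k_2\Delta I-\mu_2(x)I+\dfrac{\alpha(x)SI}{S+I}\Big]dt+\sigma_2I\,dB_2(t)&\text{in }\R^+\times\cO,\\[1.5ex]
\partial_\nu S=\partial_\nu I=0&\text{on }\R^+\times\partial\cO.
\end{cases}
\end{equation}
Here $S$ and $I$ are the susceptible and infected densities, $\Lambda$ is the recruitment rate, $\mu_1,\mu_2$ are removal rates, $\alpha$ is the infection rate, and $B_1,B_2$ are independent standard real Brownian motions. The paper \cite{NNY}, which also allows noise depending on $x$, proves well-posedness and gives sufficient conditions for extinction and permanence in the mean. F\"oldes and Stacy \cite{FS} have since built a general persistence theory in infinite dimensions. For a related SIR system it yields almost sure persistence and the existence of an endemic invariant measure. Neither work gives uniqueness of that measure or convergence to it.

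The obstacle is the degeneracy of the noise. The state space has infinite dimension, the system is not order preserving, and only a scalar multiple of each density is perturbed. The hypoelliptic theory of Hairer and Mattingly \cite{HM06,HM11} treats additive noise and polynomial nonlinearities. In its application to reaction-diffusion equations, products of the spatial profiles of the noise must span a dense subspace. Gerasimovi\v cs and Hairer \cite{GH} extend the H\"ormander theorem to multiplicative noise with vector fields of polynomial type, and Liu, Xiang and Zhang \cite{LXZ} treat localized additive noise acting on sufficiently many modes. In \eqref{eq} the only noise profile is the constant function, and the nonlinearity is not a polynomial.

We show that the inhomogeneity of $\alpha$ can take the place of the missing noise profiles. Let $\lambda$ be the principal Neumann eigenvalue of $k_2\Delta+\alpha-\mu_2-\sigma_2^2/2$. We exhibit an open and dense set of infection rates, depending only on $\cO$, on which the following holds for all $k_1,k_2,\Lambda,\mu_1,\mu_2$, all $\sigma_1>0$ and all $\sigma_2\ge0$.
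\begin{quote}
If $\lambda>0$, then \eqref{eq} has exactly one endemic stationary law. It attracts every solution with $I(0)\not\equiv0$ at an exponential rate, in the sup-norm topology, and all its finite-dimensional distributions have densities. If $\lambda\le0$, there is no endemic stationary law and the infection dies out.
\end{quote}
Since $\sigma_2=0$ is allowed, one Brownian motion suffices. The value of the threshold is the expected one, and the case $\lambda\le0$ is elementary. The contribution is the description of the case $\lambda>0$, for which we know of no earlier result with space-independent noise and inhomogeneous coefficients.

Several ideas are borrowed. Reading off brackets from the roughness of the driving path comes from \cite{FrSh,HP,GH}. Combining a compact Jacobian with a noise derivative of dense range is the strategy of \cite{HM06} and, in the qualitative form used here, of Kuksin, Nersesyan and Shirikyan \cite{KNS}. The last step follows the weak Harris theorem of \cite{HMS}, and the genericity argument is in the spirit of \cite{Ae}. What is specific to this paper is the mechanism of Section \ref{sec:nondeg}. Saturation of the incidence produces multiplication by $\alpha$, and commutators with the Laplacian then produce all derivatives of $\alpha$ along its own gradient. These commutators leave terms on the boundary, which we remove by a bracket of order one half in time.

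Section \ref{sec:pre} sets up the problem and collects pathwise estimates. Section \ref{sec:nondeg} proves the H\"ormander-type theorem, and Section \ref{sec:long} treats mixing and extinction. Section \ref{sec:ex} gives an example and shows that our condition on $\alpha$ is generic. Section \ref{sec:con} lists what remains open.

\section{Preliminary and Formulation}\label{sec:pre}

Let $\cO\subset\R^l$, $l\ge1$, be a bounded connected open set with $C^\infty$ boundary, outer normal $\nu$ and surface measure $da$. Throughout, $k_1,k_2,\sigma_1>0$, $\sigma_2\ge0$, and $\Lambda,\mu_1,\mu_2,\alpha\in C^\infty(\bO)$ are strictly positive. Let $E=C(\bO)$ with the sup-norm $|\cdot|_E$, and give $E^2$ the maximum $|\cdot|$ of the two norms. We write $f_*=\min_{\bO}f$, $H^m=W^{m,2}(\cO)$, and $\ip qf$ for the integral of $f$ against a function or measure $q$. The letter $C$ denotes constants that may change from line to line.

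Put $L_j=k_j\Delta-\mu_j-\sigma_j^2/2$, with Neumann conditions. We use the following standard facts; see \cite{Davies,Lunardi}.
\begin{itemize}
\item[(P1)] $L_j$ generates a positive, compact, analytic $C_0$-semigroup on $E$, and $|(\ii\tau-L_j)^{-1}f|_E\le C|\tau|^{-1}|f|_E$ for real $|\tau|\ge1$. For $t>0$ the Neumann heat kernel is continuous and strictly positive on $\bO\times\bO$. The solution operator of $\partial_tw=(L_j+c(t,x))w$ is positive and increasing in the bounded potential $c$.
\item[(P2)] Let $w$ be a bounded mild solution of $\partial_tw=L_jw+F$ on an open time interval, with $F$ bounded. Then $w$ is locally $\frac23$-H\"older in $t$ and H\"older in $x$, with constants controlled by $\sup|w|+\sup|F|$, and $w\in L^2_{\loc}(H^2)\cap H^1_{\loc}(L^2)$. If also $F\in L^2_{\loc}(H^1)$, then $w\in L^2_{\loc}(H^3)\cap H^1_{\loc}(H^1)$.
\item[(P3)] The largest eigenvalue $\lambda$ of $L_2+\alpha$ is simple, with an eigenfunction $\varphi>0$ on $\bO$, normalized in $L^2$. As $t\to\infty$, $e^{-\lambda t}e^{t(L_2+\alpha)}f/\ip\varphi f\to\varphi$ in $E$, uniformly over $0\le f\not\equiv0$.
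\end{itemize}

For a continuous path $\omega=(\omega_1,\omega_2)$ with $\omega(0)=0$, set $S=e^{\sigma_1\omega_1}u$ and $I=e^{\sigma_2\omega_2}v$, and consider
\begin{equation}\label{path}
\partial_tu=L_1u+e^{-\sigma_1\omega_1}\Lambda-\alpha\theta u,\qquad
\partial_tv=L_2v+\alpha(1-\theta)v,\qquad \theta=\frac I{S+I}.
\end{equation}
The function $SI/(S+I)$ is Lipschitz on $[0,\infty)^2$. Hence \eqref{path} has a unique global nonnegative mild solution for each nonnegative $z=(S_0,I_0)\in E^2$, and it depends continuously on $(z,\omega)$. We write $Z(t)=(S(t),I(t))=\Phi_t(z,\omega)$. By It\^o's product rule, $\Phi_t(z,(B_1,B_2))$ is the positive mild solution of \eqref{eq} constructed in \cite[Theorem 3.1]{NNY}. Its transition kernel is denoted by $P_t$. Let
\[
\X_0=\{(S,I)\in E^2:S,I\ge0,\ I\not\equiv0\},\qquad \X=\{(S,I)\in E^2:S_*>0,\ I_*>0\}.
\]
By (P1), $\Phi_t$ maps $\X_0$ into $\X$ for $t>0$. Taking logarithms identifies $\X$ with the Banach space $E^2$, whose metric is
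\[
\rho(z,z')=\max\{|\ln S-\ln S'|_E,\ |\ln I-\ln I'|_E\}.
\]
Derivatives of $\Phi_1$ are taken in these coordinates. Let $\Omega$ be the space of paths $\omega$ on $[0,1]$, with the sup-norm $\|\cdot\|$ and Wiener measure, and let $\cH\subset\Omega$ be the Cameron--Martin space. Finally, put
\[
Y(t)=\ip\varphi{I(t)},\quad N(t)=\ip1{S(t)+I(t)},\quad
\osc(t)=\sum_{j=1}^2\sigma_j\max_{s,s'\in[t-1,t]}|\omega_j(s)-\omega_j(s')|.
\]

\begin{lem}\label{basic}
The following hold, with deterministic constants.
\begin{itemize}
\item[\rm(i)] $\rho(\Phi_t(z,\omega),\Phi_t(z',\omega))\le e^{|\alpha|_Et}\rho(z,z')$ for $z,z'\in\X$.
\item[\rm(ii)] For $z\in\X_0$ and $t\ge1$,
\[
C^{-1}Y(t)\le I(t,x)\le CY(t),\quad S(t)_*\ge C^{-1}e^{-\osc(t)},\quad |Z(t)|\le Ce^{\osc(t)}(1+N(t-1)).
\]
\item[\rm(iii)] For $z\in\X_0$, with $\bar\theta=\ip\varphi{\alpha\theta I}/Y\in(0,|\alpha|_E]$,
\[
\ln Y(t)=\ln Y(0)+\lambda t-\int_0^t\bar\theta(s)\,ds+\sigma_2\omega_2(t).
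\]
\item[\rm(iv)] For each $R$, $\Phi_1$ maps $\{z\in\X_0:|z|\le R,\ \ip\varphi{I_0}\ge1/R\}\times\{\|\omega\|\le R\}$ into a compact subset of $\X$.
\item[\rm(v)] $\Phi_1:\X\times\Omega\to\X$ is continuously Fr\'echet differentiable, and $D_z\Phi_1$ is a compact operator.
\end{itemize}
\end{lem}

\begin{proof}
Regard \eqref{path} as two linear equations with bounded potentials $-\alpha\theta$ and $\alpha(1-\theta)$. If $\U$ is the solution operator of $L_1-\alpha\theta$, then for $t'\le t$,
\begin{equation}\label{duh}
S(t)=e^{\sigma_1(\omega_1(t)-\omega_1(t'))}\U(t,t')S(t')+\int_{t'}^te^{\sigma_1(\omega_1(t)-\omega_1(s))}\U(t,s)\Lambda\,ds.
\end{equation}
For (i), let $r(t)$ be the distance at time $t$. As $\theta$ is the logistic function of $\ln I-\ln S$, the potentials of the two solutions differ by at most $|\alpha|_Er(t)$. The source term is nonnegative and the same for both. Comparison gives $r(t)\le r(0)+|\alpha|_E\int_0^tr$, and Gronwall's inequality applies.

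For (ii) we may shift time so that $t=1$. By (P1), $v(1,x)$ lies between two constant multiples of $\ip1{I_0}$. The bounds on $S$ follow from \eqref{duh} and (P1). Testing the equation for $v$ against $\varphi$ gives (iii). Part (iv) follows from (ii), (iii), (P2) and the Arzel\`a--Ascoli theorem.

For (v), the right-hand side of \eqref{path} is smooth in $(\omega,u,v)$ where $u,v>0$. Apply the implicit function theorem to the mild equation in $C([0,1];E^2)$, whose linearization is an invertible Volterra operator. Compactness follows from (P2).
\end{proof}

\begin{defn}
An \emph{endemic stationary law} is an invariant probability measure of $P_t$ carried by $\X_0$.
\end{defn}

\begin{defn}\label{sep}
Put $\alpha_0=\alpha$ and $\alpha_{n+1}=\nabla\alpha\cdot\nabla\alpha_n$. We call $\alpha$ \emph{separating} if there is a nonempty open set $U\subset\cO$ such that, for every $x\in U$ and every $y\in\bO\setminus\{x\}$, we have $\alpha_n(x)\ne\alpha_n(y)$ for some $n\ge0$.
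\end{defn}

\begin{rem}
The set $U$ may be arbitrarily small. For $l=1$ it is enough that $\alpha$ take each value in some open interval exactly once. In every dimension, the separating functions include an open and dense set (Theorem \ref{generic}).
\end{rem}

\section{Nondegeneracy of the Positive Mild Solution}\label{sec:nondeg}

In this section we show that perturbations of the scalar path $\omega_1$ move the solution in a dense set of directions. The sign of $\lambda$ plays no role.

\begin{thm}\label{horm}
Let $\alpha$ be separating. There is a Borel set $\Omega_0\subset\Omega$ of full Wiener measure such that, for all $z\in\X$ and $\omega\in\Omega_0$, the space $D_\omega\Phi_1(z,\omega)\cH$ is dense in $E^2$. Consequently, for $z\in\X$ and distinct $x_1,\dots,x_n\in\bO$, the vector $(S(1,x_j),I(1,x_j))_{j\le n}$ has a density on $\R^{2n}$.
\end{thm}

\begin{proof}
We first choose $\Omega_0$. For $t\in(0,1)$ and large $m$, consider the matrices
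\[
M_m(t)=\int_{2^{-m-1}}^{2^{-m}}(\omega(t+r)-\omega(t))(\omega(t+r)-\omega(t))^{\top}\frac{dr}{r^2}.
\]
They are a.s.\ positive definite, and by scaling their law does not depend on $m$ or $t$. Choose $c>0$ with $\PP(M_m(t)\ge c\,\mathrm{Id})\ge\frac12$. By Fatou's lemma and Blumenthal's law, for fixed $t$ we have a.s.\ $M_m(t)\ge c\,\mathrm{Id}$ for infinitely many $m$. Let $\Omega_0$ be the set of $\frac13$-H\"older paths for which this happens for almost every $t$. By Fubini's theorem it has full measure. Fix $\omega\in\Omega_0$ and $z\in\X$.

\begin{lem}\label{rough}
Let $G:(0,1)\times\R^2\to\R$ be real analytic in its second variable $b$. Suppose that $G$ and each of its $b$-derivatives are locally $\frac23$-H\"older in $t$, locally uniformly in $b$. If $t\mapsto G(t,\omega(t))$ belongs to $H^{1/2}_{\loc}(0,1)$, then $G(t,b)$ does not depend on $b$.
\end{lem}

\begin{proof}
Put $g(t)=G(t,\omega(t))$. Since $\omega$ is $\frac13$-H\"older,
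\[
g(t+r)-g(t)=\nabla_bG(t,\omega(t))\cdot(\omega(t+r)-\omega(t))+O(r^{2/3}).
\]
As $g\in H^{1/2}_{\loc}$, for almost every $t$ the function $|g(t+r)-g(t)|^2r^{-2}$ is integrable near $r=0$. So is $r^{4/3-2}$. The definition of $\Omega_0$ then forces $\nabla_bG(t,\omega(t))=0$ for almost every $t$, hence for every $t$. Apply the same argument to the partial derivatives of $G$, and iterate. All $b$-derivatives of positive order vanish at $b=\omega(t)$, and analyticity finishes the proof.
\end{proof}

\medskip\noindent\textbf{The adjoint equation.}
Suppose that the range is not dense. For $b\in\R^2$ put
\[
\theta(t,b)=\frac{e^{\sigma_2b_2}v(t)}{e^{\sigma_1b_1}u(t)+e^{\sigma_2b_2}v(t)},\qquad
\Gamma(t,b)=\big(-e^{-\sigma_1b_1}\Lambda+\alpha\theta(1-\theta)u,\ \alpha\theta(1-\theta)v\big),
\]
where $\theta=\theta(t,b)$. At $b=\omega(t)$, the derivative of the right-hand side of \eqref{path} with respect to $\omega_1(t)$ is $\sigma_1\Gamma$. Let $J(t,s)$ be the solution operator on $E^2$ of the linearization of \eqref{path} in $(u,v)$. Perturbing $\omega_1$ in a direction $h\in C_c^\infty(0,1)$ changes $(u,v)(1)$, to first order, by
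\[
\sigma_1\int_0^1h(t)J(1,t)\Gamma(t,\omega(t))\,dt.
\]
Since $h(1)=0$, the change in $(\ln S,\ln I)(1)$ is obtained by dividing the components by $u(1)$ and $v(1)$. By the Hahn--Banach theorem, some nonzero pair $\mathfrak m$ of finite signed measures on $\bO$ annihilates all these vectors. Put $p(t)=(p_1(t),p_2(t))=J(1,t)^*\mathfrak m$. Then
\begin{equation}\label{orth}
\ip{p(t)}{\Gamma(t,\omega(t))}=0,\qquad 0<t<1.
\end{equation}

The linearized system has bounded coefficients, so $J(1,t)$ is bounded from $L^1\times L^1$ to $E^2$ for $t<1$. Thus $p(t)$ is a pair of bounded functions, and $p$ solves the backward adjoint system on $(0,1)$ with Neumann conditions. Its first equation is
\begin{equation}\label{adj}
-\partial_tp_1=L_1p_1+R(t,\omega(t)),\qquad
R(t,b)=\alpha\,\theta(t,b)^2\big(e^{\sigma_1b_1-\sigma_2b_2}p_2(t)-p_1(t)\big).
\end{equation}
By two applications of (P2), the functions $u,v,p_1,p_2$ are locally $\frac23$-H\"older from $(0,1)$ to $E$ and lie in $L^2_{\loc}(H^3)\cap H^1_{\loc}(H^1)$. Smooth superposition operators satisfy $\|\Psi(\cdot,w)\|_{H^3}\le C(1+\|w\|_{H^3})$ when $w$ takes values in a fixed compact set (Moser's inequality). Therefore $R(t,\omega(t))$ belongs to $L^2_{\loc}(H^3)$.

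The logistic function is holomorphic in a strip, so Lemma \ref{rough} applies to $\ip{p(t)}{\Gamma(t,b)}$. By \eqref{orth} this function vanishes for all $b$. As $b_1\to-\infty$, only the term containing $\Lambda$ is unbounded. Hence
\begin{equation}\label{seed}
\ip\Lambda{p_1(t)}=0,\qquad 0<t<1.
\end{equation}
Also, uniformly in $x$, we have $R(t,b)\to0$ as $b_1\to+\infty$ and $R(t,b)\to-\alpha p_1(t)$ as $b_1\to-\infty$. So Lemma \ref{rough} gives, for every finite signed measure $q$ on $\bO$,
\begin{equation}\label{star}
\ip q{R(\cdot,\omega(\cdot))}\in H^{1/2}_{\loc}(0,1)\quad\Longrightarrow\quad
\ip q{R(t,b)}\equiv0\ \text{ and }\ \ip{\alpha q}{p_1(t)}\equiv0.
\end{equation}

Let $\Q$ be the space of measures $q=f\,dx+g\,da$, with $f\in C^\infty(\bO)$ and $g\in C^\infty(\partial\cO)$, such that $\ip q{p_1(t)}=0$ for all $t\in(0,1)$. In the next lemma, $L_1$ applied to a function not satisfying the Neumann condition means the differential expression.

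\begin{lem}\label{closure}
Let $q=f\,dx+g\,da\in\Q$. Then $\alpha q\in\Q$ and $(\partial_\nu\alpha)g\,da\in\Q$. If $g=0$, then also
\[
L^\dagger f:=(L_1f)\,dx-k_1(\partial_\nu f)\,da\in\Q.
\]
\end{lem}

\begin{proof}
Take $\zeta\in C_c^\infty(0,1)$, and put $y=\zeta p_1$ and $F=\zeta R(\cdot,\omega(\cdot))-\zeta'p_1\in L^2(\R;H^3)$. With the Fourier transform $\hat F(\tau)=\int e^{\ii\tau t}F(t)\,dt$, equation \eqref{adj} becomes
\[
(\ii\tau-L_1)\hat y=\hat F,\qquad\partial_\nu\hat y=0,\qquad\text{and moreover}\quad \ip q{\hat y}=0.
\]
For $|\tau|\ge1$ let $w$ solve $(\ii\tau-L_1)w=f$ in $\cO$, with $k_1\partial_\nu w=g$. Green's formula gives $\int_\cO w\hat F\,dx=\ip q{\hat y}=0$. Multiplying by $\ii\tau$ and using Green's formula again, we get
\begin{equation}\label{green}
0=\ip q{\hat F}+\int_\cO wL_1\hat F\,dx-k_1\int_{\partial\cO}w\,\partial_\nu\hat F\,da.
\end{equation}

We now expand $w$. Let $\kappa=(\ii\tau/k_1)^{1/2}$, with $\operatorname{Re}\kappa=|\kappa|/\sqrt2$. Let $d(x)$ be the distance to $\partial\cO$. Extend $g$ to a smooth function supported in a collar where $d$ is smooth, with $\partial_\nu g=0$. The function $w^0=(k_1\kappa)^{-1}ge^{-\kappa d}$ satisfies $k_1\partial_\nu w^0=g$ and
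\[
(\ii\tau-L_1)w^0=e^{-\kappa d}\big(2\nabla d\cdot\nabla g+g\Delta d-(k_1\kappa)^{-1}L_1g\big),
\]
which is bounded uniformly in $\tau$ and $x$. By (P1), $|w-w^0|_E\le C/|\tau|$. In particular $k_1w=g/\kappa+O(1/|\tau|)$ on $\partial\cO$. Integrating over the surfaces $\{d=r\}$ and using the trace inequality on each, we also get $|\int_\cO w\psi\,dx|\le C|\tau|^{-1}\|\psi\|_{H^1}$ for all $\psi\in H^1$. Put $G(t)=\int_{\partial\cO}g\,\partial_\nu F(t)\,da$. Then \eqref{green} yields
\begin{equation}\label{key}
\big|\ip q{\hat F(\tau)}-\kappa^{-1}\hat G(\tau)\big|\le C|\tau|^{-1}\|\hat F(\tau)\|_{H^3}.
\end{equation}

We use \eqref{key} twice. First, $|\hat G|\le C\|\hat F\|_{H^3}$, so $|\ip q{\hat F}|\le C|\tau|^{-1/2}\|\hat F\|_{H^3}$. By Plancherel's theorem, $\ip qF=\zeta\ip q{R(\cdot,\omega(\cdot))}$ belongs to $H^{1/2}(\R)$. Since $\zeta$ is arbitrary, \eqref{star} shows that $\alpha q\in\Q$ and $\ip qR\equiv0$. Then \eqref{adj} gives $\ip q{L_1p_1(t)}=0$ for almost every $t$. When $g=0$ the left side equals $\ip{L^\dagger f}{p_1(t)}$, which is continuous in $t$. Hence $L^\dagger f\in\Q$.

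Second, we now know that $\ip qF\equiv0$. So \eqref{key} gives $|\hat G|\le C|\tau|^{-1/2}\|\hat F\|_{H^3}$, and $G\in H^{1/2}(\R)$. Because $u,v,p_1,p_2$ satisfy the Neumann condition, $\partial_\nu F=\zeta(\partial_\nu\alpha/\alpha)R$ on $\partial\cO$. Thus $G=\zeta\ip{q'}{R(\cdot,\omega(\cdot))}$ with $q'=(\partial_\nu\alpha/\alpha)g\,da$. By \eqref{star}, $\alpha q'\in\Q$.
\end{proof}

\medskip\noindent\textbf{Completion of the Proof of the Theorem.}
Let $\Q_0=\{f\in C^\infty(\bO):f\,dx\in\Q\}$, and put $Df=2\nabla\alpha\cdot\nabla f+f\Delta\alpha$. For $f\in\Q_0$, Lemma \ref{closure} shows that
\[
k_1^{-1}\big(L^\dagger(\alpha f)-\alpha L^\dagger f\big)=Df\,dx-f\,\partial_\nu\alpha\,da\in\Q.
\]
Repeated use of the same lemma gives $f(\partial_\nu\alpha)^n\,da\in\Q$ for all $n\ge2$. On a compact interval, the function $s\mapsto s$ is a uniform limit of linear combinations of $s^2,s^3,\dots$. Hence $f\,\partial_\nu\alpha\,da\in\Q$, and therefore $D\Q_0\subset\Q_0$.

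If multiplication by a smooth function $\psi$ preserves $\Q_0$, then so does multiplication by $\nabla\alpha\cdot\nabla\psi$, because
\[
D(\psi f)-\psi Df=2(\nabla\alpha\cdot\nabla\psi)f.
\]
So every $\alpha_n$ preserves $\Q_0$. By \eqref{seed}, $\ip{\Lambda\psi}{p_1(t)}=0$ for all $\psi$ in the closed subalgebra of $E$ generated by $1$ and the $\alpha_n$. By the Stone--Weierstrass theorem, this algebra consists of the continuous functions that are constant on the joint level sets of the $\alpha_n$. By Definition \ref{sep} it contains $C_c(U)$. Thus $p_1=0$ on $(0,1)\times U$. Equation \eqref{adj} then gives $p_2=0$ there as well.

To continue $p$ to all of $\cO$, we use the following consequence of the Carleman inequality in \cite[Theorem 1]{FGGP}. There is a positive $\phi\in C^2(\bO)$, depending only on $\cO$ and $U$, such that for all $k,T>0$ there is $C$ with
\[
s^3\int_0^T\!\!\int_\cO e^{-\frac{2s\phi(x)}{t(T-t)}}|w|^2\,dx\,dt\le C\int_0^T\!\!\int_\cO e^{-\frac{2s\phi(x)}{t(T-t)}}|\partial_tw+k\Delta w|^2\,dx\,dt
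\]
for all large $s$ and all $w\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$ that satisfy $\partial_\nu w=0$ and vanish on $(0,T)\times U$. (The case of general $k$ follows from $k=1$ by rescaling $t$ and $s$, which leaves $\phi$ unchanged.) We have $|\partial_tp_j+k_j\Delta p_j|\le C(|p_1|+|p_2|)$. Apply the inequality to $p_1$ and $p_2$ on a compact subinterval of $(0,1)$, add, and take $s$ large. This gives $p\equiv0$. Since $J(1,t)\to\mathrm{Id}$ strongly as $t\uparrow1$, we get $\mathfrak m=0$, a contradiction. The range is dense.

For the last assertion, the vector in question is a $C^1$ function of $\omega$ whose derivative maps $\cH$ onto $\R^{2n}$ at each point of $\Omega_0$. Cover $\Omega_0$ by countably many open sets, on each of which the derivative is invertible along a fixed $2n$-dimensional subspace of $\cH$. Wiener measure disintegrates into nondegenerate Gaussian measures on the translates of such a subspace. By the inverse function theorem, preimages of Lebesgue null sets are null.
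\end{proof}

\section{Longtime Behavior}\label{sec:long}

We begin with the endemic case. When $\lambda>0$, fix $\eta\in(0,1]$ with $\eta\sigma_2^2<2\lambda$, and define on $\X_0$
\[
V(S,I)=1+|S|_E+|I|_E+\ip\varphi I^{-\eta}.
\]

\begin{thm}\label{mix}
Let $\alpha$ be separating and $\lambda>0$. Then \eqref{eq} has exactly one endemic stationary law $\pi$, and $\pi(\X)=1$. There are $C,\gamma>0$ such that, for every initial state $z\in\X_0$ and every $g:E^2\to[-1,1]$ that is $1$-Lipschitz for the sup-norm,
\begin{equation}\label{rate}
\Big|\E g(S(t),I(t))-\int g\,d\pi\Big|\le CV(z)^{1/2}e^{-\gamma t},\qquad t\ge0,
\end{equation}
and
\[
\lim_{t\to\infty}\frac1t\int_0^tg(S(s),I(s))\,ds=\int g\,d\pi\quad\text{a.s.}
\]
Under $\pi$, the vector $(S(x_j),I(x_j))_{j\le n}$ has a density for all distinct $x_1,\dots,x_n\in\bO$.
\end{thm}

\begin{proof}
The proof rests on four lemmas. They provide a Lyapunov function, a common accessible state, a coupling of nearby states, and a contracting distance.

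\begin{lem}\label{lyap}
There are $K,c>0$ such that $P_tV\le Ke^{-ct}V+K$ on $\X_0$ for all $t\ge0$. For each $t$ we have $P_t(V^2)\le C(t)V^2$. For each $R$, the family $\{P_t(z,\cdot):V(z)\le R,\ t\ge1\}$ is tight in $\X$.
\end{lem}

\begin{proof}
By (P1), \eqref{duh} and Lemma \ref{basic}(iii),
\[
V(Z(t))\le C(t)\exp\Big(C\max_{s\le t}|\omega(s)|\Big)V(z),
\]
with $C(t)$ locally bounded. This gives the second claim, and the first for $t\le1$.

Put $\mu_0=\min\{(\mu_1)_*,(\mu_2)_*\}$. Adding the equations in \eqref{eq} and integrating gives $\frac d{dt}\E N\le\ip1\Lambda-\mu_0\E N$. The variable $\osc(t)$ is independent of $N(t-1)$ and has exponential moments that do not depend on $t$. So Lemma \ref{basic}(ii) gives $\E|Z(t)|\le Ce^{-\mu_0t}V(z)+C$ for $t\ge1$.

By Lemma \ref{basic}(iii) and It\^o's formula,
\[
\frac d{dt}\E Y^{-\eta}=-\Big(\eta\lambda-\frac{\eta^2\sigma_2^2}2\Big)\E Y^{-\eta}+\eta\,\E\big[\bar\theta\,Y^{-\eta}\big].
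\]
For $t\ge1$, Lemma \ref{basic}(ii) gives
\[
\bar\theta\le|\alpha|_E\min\{1,|I|_E/S_*\}\le C(Y/S_*)^\eta\le CY^\eta e^{\osc(t)}.
\]
The last expectation is therefore bounded, and the first claim follows. Tightness follows from it, Markov's inequality at time $t-1$, and Lemma \ref{basic}(iv).
\end{proof}

\begin{lem}\label{access}
Let $z^*=(\Lambda,e^{L_2}\varphi)\in\X$, and let $\mathcal B$ be the open $\rho$-ball of radius $r>0$ about $z^*$. For each $R$ and all large $\tau$, we have $\inf_{V(z)\le R}P_\tau(z,\mathcal B)>0$.
\end{lem}

\begin{proof}
Wiener measure has full support and $\Phi_\tau$ is continuous, so $P_\tau(\cdot,\mathcal B)$ is lower semicontinuous and is positive at every state that can be steered into $\mathcal B$. By tightness at time one, it suffices to prove the following. For compact $\K\subset\X$ and all large $\tau$, each $z\in\K$ admits a path $\omega$ with $\Phi_\tau(z,\omega)\in\mathcal B$.

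Write $A=L_2+\alpha$. By (P3) there is $t_0$ such that, for $t\ge t_0$ and $0\le f\not\equiv0$, the ratio $e^{tA}f/(\ip\varphi{e^{tA}f}\varphi)$ lies between $e^{-r/2}$ and $e^{r/2}$. For $0\le s\le\tau-1-t_0$, put
\[
f_s=e^{(\tau-1-s)A}e^{sL_2}I_0.
\]
If $\tau$ is large, then for all $z\in\K$ we have $\ip\varphi{f_0}>1$, because $\lambda>0$, and $\ip\varphi{f_{\tau-1-t_0}}<1$, because $e^{sL_2}$ decays. Choose $s$ with $\ip\varphi{f_s}=1$. By positivity of $e^{L_2}$,
\begin{equation}\label{shape}
e^{-r/2}e^{L_2}\varphi\le e^{L_2}f_s\le e^{r/2}e^{L_2}\varphi.
\end{equation}

Take $\omega_2=0$, and let $\sigma_1\omega_1$ be piecewise linear with slope $-M$ on $[0,s]$, slope $M$ on $[s,\tau-1]$, and slope $-M^2$ on $[\tau-1,\tau]$. On $[0,\tau]$ the function $I$ is bounded above and away from zero, uniformly in $M$. Let $M\to\infty$ in \eqref{duh}. At each time inside the three intervals, $S$ tends to $0$, $\infty$ and $0$ respectively, uniformly in $x$. For the third interval we use $|S(\tau-1)|_E\le Ce^{M\tau}$. Hence $\theta$ tends boundedly to $1$, $0$ and $1$, and $I(\tau)\to e^{L_2}f_s$ in $E$. Moreover, \eqref{duh} gives
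\[
M^2S(\tau)=o(1)+\int_0^1M^2e^{-M^2t}\,\U(\tau,\tau-t)\Lambda\,dt\to\Lambda\quad\text{in }E,
\]
since $e^{-|\alpha|_Et}e^{tL_1}\Lambda\le\U(\tau,\tau-t)\Lambda\le e^{tL_1}\Lambda$. By \eqref{shape}, $(M^2S(\tau),I(\tau))\in\mathcal B$ for some $M$.

Finally, add to $\sigma_1\omega_1$ a linear ramp rising from $0$ to $2\ln M$ on $[\tau-\eps,\tau]$. This changes $(u,v)(\tau)$ by $O(\eps)$. As $\eps\to0$, the terminal state therefore tends to $(M^2S(\tau),I(\tau))$.
\end{proof}

\begin{lem}\label{couple}
For compact $\K\subset\X$ and $\eps\in(0,1)$ there are $\delta_0,C>0$ with the following property. If $z\in\K$ and $\rho(z,z')\le\delta_0$, then there are two planar Brownian motions $B,B'$ on $[0,1]$ and a partition of the probability space into events $G_1,G_2,G_3$ such that
\begin{gather*}
\rho(\Phi_1(z,B),\Phi_1(z',B'))\le\eps\rho(z,z')\ \text{ on }G_1,\qquad B=B'\ \text{ on }G_2,\\
\PP(G_2)\le\eps,\qquad\PP(G_3)\le C\rho(z,z').
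\end{gather*}
\end{lem}

\begin{proof}
We work in logarithmic coordinates. By compactness it suffices to treat $z$ in a neighborhood of a given $z_0$. Let $\omega^0\in\Omega_0$. At $(z_0,\omega^0)$, the operator $D_z\Phi_1$ is compact and $D_\omega\Phi_1$ has dense range on $\cH$, by Theorem \ref{horm}. Hence there is $M$ such that each $\xi\in E^2$ has an $h(\xi)\in\cH$ with
\[
|h(\xi)|_\cH\le M|\xi|,\qquad|D_z\Phi_1\xi+D_\omega\Phi_1h(\xi)|\le\eps|\xi|/2.
\]
By continuity of $D\Phi_1$, there is $r>0$ such that
\begin{equation}\label{squeeze}
|\Phi_1(z+\xi,\omega+h(\xi))-\Phi_1(z,\omega)|\le\eps|\xi|
\quad\text{if }|z-z_0|<r,\ |\xi|<r,\ \|\omega-\omega^0\|<2r.
\end{equation}
Choose a compact subset of $\Omega_0$ of measure at least $1-\eps$. Cover it by finitely many balls with centers $\omega^j\in\Omega_0$ and the corresponding radii $r_j$, $1\le j\le n$, and let $h_j(\xi)$ be the corresponding shifts. Take Lipschitz functions $\chi_j\ge0$ on $\Omega$, vanishing outside the balls of radii $2r_j$, whose sum is at most $1$ and equals $1$ on the compact set. Put $\chi_0=1-\sum_{j\ge1}\chi_j$ and $h_0=0$.

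Let $\xi=z'-z$, with $|\xi|$ and $|z-z_0|$ less than $\min_jr_j$. Given a Brownian motion $B$, draw an index $\iota$ equal to $j$ with probability $\chi_j(B)$, and set $\tilde B=B+h_\iota(\xi)$. For measurable $F$ with $|F|\le1$, and writing $h_j=h_j(\xi)$,
\begin{align*}
|\E F(\tilde B)-\E F(B)|&\le\sum_j\E|\chi_j(B)-\chi_j(B+h_j)|+\sum_j\big|\E(\chi_jF)(B+h_j)-\E(\chi_jF)(B)\big|\\
&\le\sum_j(\operatorname{Lip}\chi_j+1)|h_j|_\cH\le C|\xi|.
\end{align*}
Here we used the Cameron--Martin theorem and Pinsker's inequality. By maximal coupling, there is a Brownian motion $B'$ with $\PP(B'\ne\tilde B)\le C|\xi|$. Take $G_3=\{B'\ne\tilde B\}$ and $G_2=\{\iota=0\}\setminus G_3$. On the remaining event $G_1$, \eqref{squeeze} applies.
\end{proof}

Fix an integer $T\ge2$ such that $P_tV\le V/16+K$ for $t\ge T$. Fix $\beta\in(0,1]$ with $e^{|\alpha|_ET\beta}\le2$. For $\delta\in(0,1]$, define on $\X\times\X$
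\[
\rho_\delta=(\rho/\delta)^\beta,\qquad\bar V(z,z')=V(z)+V(z'),\qquad \mathsf d=1\wedge(\rho_\delta\bar V).
\]
For a continuous cost $\mathsf c\ge0$, let $\W_{\mathsf c}$ be the infimum of the expected cost over all couplings of two laws. Write $\W_{\mathsf c}^t(z,z')=\W_{\mathsf c}(P_t(z,\cdot),P_t(z',\cdot))$. We use the convexity property \cite[Theorem 4.8]{Villani}: if $(Z,Z')$ is any coupling of $\mu$ and $\mu'$, then $\W_{\mathsf c}(\mu P_t,\mu'P_t)\le\E\,\W_{\mathsf c}^t(Z,Z')$.

\begin{lem}\label{contract}
For small $\delta$, we have $\W^T_{\mathsf d}(z,z')\le\frac12\mathsf d(z,z')$ whenever $\mathsf d(z,z')<1$.
\end{lem}

\begin{proof}
Here $\mathsf d=\rho_\delta\bar V\ge2\rho_\delta$, and in particular $\rho<\delta$. By Lemma \ref{basic}(i), driving both solutions with the same noise up to time $T$ multiplies $\rho_\delta$ by at most $2$. If $\bar V\ge16K$, this coupling gives
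\[
\W_{\mathsf d}^T\le2\rho_\delta(\bar V/16+2K)\le\tfrac38\mathsf d.
\]

Suppose that $\bar V<16K$. Use the same noise up to time $T-1$, and call the resulting states $Z,Z'$. It suffices to show that $\E\,\W_{\mathsf d}^1(Z,Z')\le\rho_\delta(z,z')$. Let $\K\subset\X$ be compact. On $\{Z\notin\K\}$, continue with the same noise. By the Cauchy--Schwarz inequality and Lemma \ref{lyap}, this event contributes at most $C\rho_\delta(z,z')\PP(Z\notin\K)^{1/2}$. By tightness we can fix $\K$, independently of $z,z'$ and $\delta$, so that this is at most $\rho_\delta(z,z')/3$.

On $\{Z\in\K\}$ use Lemma \ref{couple}, taking $\delta$ so small that $e^{|\alpha|_ET}\delta\le1\wedge\delta_0$. Since $V(Z')\le eV(Z)$, the $L^2$ norm of $\bar V$ after this last step is at most a constant $M$ depending only on $\K$. Splitting over $G_1,G_2,G_3$, and using $\mathsf d\le1$ on $G_3$, we obtain
\begin{align*}
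\W_{\mathsf d}^1(Z,Z')&\le M(\eps^\beta+2\eps^{1/2})\rho_\delta(Z,Z')+C\rho(Z,Z')\\
&\le\big(2M(\eps^\beta+2\eps^{1/2})+Ce^{|\alpha|_ET}\delta\big)\rho_\delta(z,z').
\end{align*}
Choose first $\eps$ and then $\delta$ so that the bracket is at most $2/3$.
\end{proof}

\medskip\noindent\textbf{Completion of the Proof of the Theorem.}
Fix $\delta$ as in Lemma \ref{contract}. Since $\mathsf d\le1$, we have $\W^T_{\mathsf d}\le\mathsf d$ for all pairs. Hence the conclusion of that lemma holds at every positive multiple of $T$. Choose a ball $\mathcal B$ about $z^*$ with $\mathsf d\le\frac12$ on $\mathcal B\times\mathcal B$. By Lemma \ref{access}, there are a multiple $\tau$ of $T$ and $p_0>0$ such that $P_\tau(z,\mathcal B)\ge p_0$ when $V(z)\le8K$. The independent coupling then gives $\W_{\mathsf d}^\tau\le1-p_0^2/2$ when $\bar V\le8K$.

For $\epsilon_0\in(0,1)$, put $\mathsf D=(\mathsf d\,(1+\epsilon_0\bar V))^{1/2}$. By the Cauchy--Schwarz inequality,
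\[
(\W^\tau_{\mathsf D})^2\le\W^\tau_{\mathsf d}\cdot\big(1+\epsilon_0(\bar V/16+2K)\big).
\]
Consider three cases: $\mathsf d<1$; $\mathsf d=1$ and $\bar V\le8K$; $\mathsf d=1$ and $\bar V>8K$. The right side is at most $\mathsf D^2$ times, respectively,
\[
\frac{1+2\epsilon_0K}2,\qquad\Big(1-\frac{p_0^2}2\Big)(1+2\epsilon_0K),\qquad\frac{1+4\epsilon_0K}{1+8\epsilon_0K}.
\]
For small $\epsilon_0$ all three numbers are less than one. So there is $\gamma>0$ with $\W_{\mathsf D}^\tau\le e^{-\gamma\tau}\mathsf D$.

The semigroup is Feller on $\X$. By Lemma \ref{lyap} and the Krylov--Bogoliubov argument, it has an invariant law $\pi$ on $\X$ with $\int V\,d\pi\le K$. Let $z\in\X_0$ and $t=n\tau+t'$ with $0<t'\le\tau$. Then $P_{t'}(z,\cdot)$ is carried by $\X$, and
\[
\W_{\mathsf D}(P_t(z,\cdot),\pi)\le e^{-\gamma n\tau}\W_{\mathsf D}(P_{t'}(z,\cdot),\pi)\le Ce^{-\gamma t}V(z)^{1/2}.
\]
On $\X$ we have $|z-z'|\le\rho(z,z')\bar V(z,z')$. Therefore $|g(z)-g(z')|\le2\mathsf d(z,z')\le2\mathsf D(z,z')$, and \eqref{rate} follows. Integrating $P_tg\to\int g\,d\pi$ against any endemic stationary law shows that this law equals $\pi$.

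Put $\tilde g=g-\int g\,d\pi$. By \eqref{rate}, the Markov property and Lemma \ref{lyap}, $|\E\tilde g(Z(s))\tilde g(Z(t))|\le C(z)e^{-\gamma|t-s|}$. So the time average of $\tilde g$ has second moment $O(1/t)$. It tends to zero a.s.\ along $t=n^2$, and hence along all $t$ because $\tilde g$ is bounded. The statement on densities follows from $\pi=\pi P_1$ and Theorem \ref{horm}.
\end{proof}

The remaining case needs no condition on $\alpha$.

\begin{thm}\label{ext}
Let $\lambda\le0$. There is no endemic stationary law, and for every $z\in\X_0$,
\[
\lim_{t\to\infty}\frac1t\int_0^t\E\int_\cO I(s,x)\,dx\,ds=0.
\]
If $\lambda<0$, then a.s.\ $t^{-1}\ln I(t,x)\to\lambda$ uniformly in $x\in\bO$.
\end{thm}

\begin{proof}
Consider a solution started from an endemic stationary law. By stationarity, $t^{-1}(\ln Y(t)-\ln Y(0))\to0$ in probability. By Lemma \ref{basic}(iii) and Birkhoff's theorem, the same quantity converges a.s.\ to a limit strictly below $\lambda$, since $\bar\theta>0$. This is a contradiction. As $\X_0$ and $\{I\equiv0\}$ are both invariant sets, every invariant law is carried by $\{I\equiv0\}$.

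It\^o's formula shows that $\sup_t\E N(t)^{1+\eps}<\infty$ when $\eps\max_j\sigma_j^2<2\mu_0$. By Lemma \ref{basic}(ii) and (P2), the laws of $Z(t)$, $t\ge2$, are tight in $E^2$. By the Feller property, every limit point of their time averages is invariant. The stated limit follows by uniform integrability.

If $\lambda<0$, then $\limsup_t t^{-1}\ln Y(t)\le\lambda$ by Lemma \ref{basic}(iii). Also $\osc(t)/t\to0$ a.s. Hence $\bar\theta\le CYe^{\osc(t)}$ is a.s.\ integrable in time, and $t^{-1}\ln Y(t)\to\lambda$. Lemma \ref{basic}(ii) completes the proof.
\end{proof}

\begin{rem}
The variational formula for $\lambda$ gives
\[
\frac1{|\cO|}\int_\cO(\alpha-\mu_2)\,dx-\frac{\sigma_2^2}2\le\lambda\le-(\mu_2-\alpha)_*-\frac{\sigma_2^2}2.
\]
For space-independent noise, the permanence condition of \cite{NNY} is positivity of the left side, and the extinction condition is negativity of the right side. Permanence there is a lower bound on time averages of $(\E\int_\cO(I^2\wedge1)\,dx)^{1/2}$. Under the hypotheses of Theorem \ref{mix}, this quantity itself converges exponentially fast to a positive limit that does not depend on the initial data.
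\end{rem}

\section{An Example}\label{sec:ex}

On an arbitrary domain $\cO$, choose $a\in\R^l$ with $a_j<x_j$ for all $x\in\bO$ and all $j$. Choose $c_0>0$ and distinct $c_1,\dots,c_l>0$, and let
\begin{equation}\label{example}
\alpha(x)=c_0+\sum_{j=1}^lc_j(x_j-a_j)^2.
\end{equation}
Then $\alpha_n=\sum_jc_j(4c_j)^n(x_j-a_j)^2$ for $n\ge1$. By the Vandermonde determinant, $(\alpha_0,\dots,\alpha_{l-1})$ is injective on $\bO$ and has an invertible Jacobian everywhere. So $\alpha$ is separating, with $U=\cO$. The $c_j$ may be arbitrarily small, so Theorem \ref{mix} applies arbitrarily close to the constant-coefficient model of \cite[Section 5]{NNY} in its permanent regime. The next theorem shows that this example is typical.

\begin{thm}\label{generic}
Among the positive functions in $C^\infty(\bO)$, the separating ones include a set that is open for the $C^l$ norm and dense in the $C^\infty$ topology. For every $\alpha$ in this set, Theorems \ref{mix} and \ref{ext} together classify \eqref{eq} for all $k_1,k_2,\Lambda,\mu_1,\mu_2$, all $\sigma_1>0$ and all $\sigma_2\ge0$.
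\end{thm}

\begin{proof}
Put $\Theta'=(\alpha_0,\dots,\alpha_{l-1})$ and $\Theta=(\alpha_0,\dots,\alpha_l)$. The function $\alpha_n$ is a polynomial in the derivatives of $\alpha$ of order at most $n$. Fix $x_0\in\cO$. Let $\mathcal G$ be the set of positive $\alpha$ for which $D\Theta'(x_0)$ is invertible and $\Theta(x)\ne\Theta(x_0)$ for all $x\in\bO\setminus\{x_0\}$.

If $D\Theta'(x_0)$ is invertible, there is an open ball $\mathcal B\subset\cO$ about $x_0$ on which $\Theta'$ is injective, for $\alpha$ and for all its $C^l$-small perturbations. For $\alpha\in\mathcal G$, the point $\Theta(x_0)$ lies at positive distance from the compact set $\Theta(\bO\setminus\mathcal B)$. It follows that $\mathcal G$ is open. It also follows that $\alpha$ is separating, with $U$ a small ball about $x_0$.

We turn to density. The determinant of $D\Theta'(x_0)$ is a polynomial in the derivatives of $\alpha$ at $x_0$, and by \eqref{example} it is not the zero polynomial. After adding a small polynomial to $\alpha$, we may assume that it is nonzero. In particular $\nabla\alpha(x_0)\ne0$. Take $\mathcal B$ as above and $\zeta\in C_c^\infty(\mathcal B)$ equal to $1$ near $x_0$. For small $t\in\R^{l+1}$, put
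\[
\alpha^t(x)=\alpha(x)+\zeta(x)\sum_{n=0}^lt_n\big(\nabla\alpha(x_0)\cdot(x-x_0)\big)^n,
\]
and let $\Theta^t$ be the corresponding map. For $n\ge2$, induction shows that $\alpha_n$ equals $2D^n\alpha[\nabla\alpha,\dots,\nabla\alpha]$ plus terms involving only derivatives of order less than $n$. Hence the differential of $t\mapsto\Theta^t(x_0)$ at $t=0$ is triangular, with diagonal entries $1$ and $2\,n!\,|\nabla\alpha(x_0)|^{2n}$, $1\le n\le l$. This map is therefore a local diffeomorphism of $\R^{l+1}$.

Outside $\mathcal B$ we have $\Theta^t=\Theta$, and $\Theta(\bO\setminus\mathcal B)$ is a null set in $\R^{l+1}$. So $\Theta^t(x_0)$ avoids this set for almost every small $t$. Inside $\mathcal B$ the map $\Theta^t$ is injective. Thus $\alpha^t\in\mathcal G$ for almost every small $t$.
\end{proof}

\begin{rem}\label{sym}
Some hypothesis of asymmetry is necessary for Theorem \ref{horm} and for the densities in Theorem \ref{mix}. If all coefficients are invariant under a nontrivial isometry of $\cO$, then symmetric data stay symmetric. When $\lambda>0$, Lemma \ref{lyap} then produces an endemic stationary law carried by symmetric states. The same happens with spatially constant states when the coefficients are constant.
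\end{rem}

\section{Concluding Remarks}\label{sec:con}

For generic infection rates, the longtime behavior of \eqref{eq} is now classified as it is for models without space, although the noise has at most two dimensions. The following questions are not settled here.
\begin{itemize}
\item In the symmetric situations of Remark \ref{sym}, we do not know whether a second, asymmetric endemic stationary law can exist. We also do not treat constant $\alpha$ with the other coefficients inhomogeneous.
\item The hypothesis $\sigma_1>0$ is used in \eqref{seed} and in Lemma \ref{access}. Noise acting on the infected class alone needs a different starting point. Mass-action incidence needs a substitute for the saturation used in \eqref{star}, and noise that depends on $x$ is outside the scope of this paper.
\item The rate $\gamma$ comes from a compactness argument and is not explicit. Its behavior as the noise vanishes, and the deterministic endemic states that $\pi$ selects in this limit, remain to be determined.
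\end{itemize}

\end{document}
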